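# Dynamical instability of the two-dimensional Fulde–Ferrell superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phonon and roton-like modes of the two-dimensional (2D) Fulde–Ferrell (FF) superfluid have been computed at real frequencies in the random phase approximation (RPA). We show analytically that the same RPA also contains an exponentially growing mode. At weak coupling and zero temperature we reduce the pair-fluctuation kernel exactly and prove that every FF solution is a saddle point, at any Zeeman field and gap size. For general binding energy we derive a closed-form upper bound on the kernel. It proves instability next to the upper critical field at every coupling, and it applies to the FF states reported at $E_b=0.2\varepsilon_F$. Finally, we prove that Landau damping turns the negative static mode into a pole in the upper half of the frequency plane. The unstable wave vector is the width of the quasiparticle Fermi pocket.

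## I. Introduction

A polarized Fermi gas can pair at a finite momentum $\mathbf Q$. The order parameter is a plane wave in the FF state [1] and a standing wave in the Larkin–Ovchinnikov (LO) state [2]. The 2D mean-field FF phase was mapped out by Sheehy [3].

Collective modes are a proposed signature of this state, and have been studied on optical lattices [4–6]. For the 2D continuum, Ru, Zhu, Tan and Zhao [7] computed the RPA dynamical structure factor numerically. They found an anisotropic phonon, a range of angles where it is strongly damped, and a roton-like mode. Such spectra describe an equilibrium state only if the RPA has no pole at complex frequency.

There are reasons for doubt. Superpositions of plane waves have lower energy than the FF state near the critical field [8,9], and numerical work favors the LO state [10]. Those comparisons leave open whether the FF state is metastable. The closest work to ours is by Wang *et al.* [11], recently extended to three-dimensional lattices [12]. Using scalar $T$-matrix schemes, they found numerically that the static pair energy is lower in directions away from $\mathbf Q$, notably the opposite one, and argued that FF states are unstable in three and two dimensions. To our knowledge, the 2D instability has not been proved, nor shown to give a growing mode of the gauge-invariant RPA. We do both here, in the regimes stated in the abstract.

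Section II defines the model, and Sec. III establishes the properties of FF solutions that we need. Section IV sets up the RPA. The results are derived in Sec. V, their scope is discussed in Sec. VI, and Sec. VII summarizes. Two proofs are given in the Appendices.

## II. Model and Hamiltonian

We set $\hbar=2m=1$, take unit area and work at $T=0$. The Hamiltonian is

$$H=\sum_{\mathbf k\sigma}(k^2-\mu_\sigma)\psi^\dagger_{\mathbf k\sigma}\psi_{\mathbf k\sigma}+U\!\int\! d^2r\,\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow ,\qquad \frac1U=-\sum_{\mathbf k}\frac1{2k^2+E_b},\tag{1}$$

with $\mu_{\uparrow,\downarrow}=\mu\pm h$ and $h>0$. The order parameter $\Delta e^{iQx}$ couples $(\mathbf k+\mathbf Q/2,\uparrow)$ to $(-\mathbf k+\mathbf Q/2,\downarrow)$ through the Nambu matrix $\xi\tau_z+\Delta\tau_x-\varepsilon$, where

$$\xi=k^2-\tilde\mu,\qquad \tilde\mu=\mu-Q^2/4,\qquad \varepsilon=h-Qk_x .$$

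Its levels are $E^\pm_{\mathbf k}=\pm E-\varepsilon$, with $E=\sqrt{\xi^2+\Delta^2}$, and we denote its real unit eigenvectors by $(u^\pm_{\mathbf k},v^\pm_{\mathbf k})$.

Both levels are filled in the pocket $\mathcal P=\{E<\varepsilon\}$. Both are empty in a possible second pocket $\mathcal P'=\{E<-\varepsilon\}$. The thermodynamic potential obeys

$$\frac{\partial\Omega}{\partial\Delta^2}=-\frac1U-\sum_{\mathbf k\notin\mathcal P\cup\mathcal P'}\frac1{2E}.\tag{2}$$

An *FF solution* is a stationary point of $\Omega(\Delta,Q)$ with $\Delta,Q>0$.

## III. FF solutions and their quasiparticle pockets

### A. Weak coupling

Let $E_b/\varepsilon_F\to0$, with $\Delta$, $h$ and $b=Qk_F$ in fixed ratio to $\Delta_0=\sqrt{2\mu E_b}$. Measuring the angle $\varphi$ from $-\hat x$, we have $\varepsilon=h+b\cos\varphi$. Brackets denote angular averages, and $g(\varepsilon)=\sqrt{\varepsilon^2-\Delta^2}$ is the branch that behaves as $\varepsilon$ at infinity.

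Integrating Eq. (2) over $\xi$ and using Jensen's formula gives

$$4\pi\frac{\partial\Omega}{\partial\Delta^2}=L-\ln\Delta_0,\qquad L=\langle\ln|\varepsilon+g|\rangle_\varphi=\big\langle\ln 2|h+b\cos\varphi+\Delta\cos\psi|\big\rangle_{\varphi,\psi}.\tag{3}$$

Thus $L$ is symmetric under $b\leftrightarrow\Delta$. Since $\Omega$ is independent of $b$ at $\Delta=0$, integration over $\Delta^2$ gives

$$2\pi\frac{\partial\Omega}{\partial b}=\langle\rho\cos\varphi\rangle=b\langle\rho'\sin^2\varphi\rangle,\qquad \rho(\varepsilon)=\varepsilon-\mathrm{Re}\,g(\varepsilon).\tag{4}$$

Here $\rho=\varepsilon$ for $|\varepsilon|\le\Delta$, and $\rho$ decreases strictly for $\varepsilon>\Delta$. At a solution, Eq. (4) gives $\langle\rho'\cos^2\varphi\rangle=\langle\rho'\rangle$. The Hessian of $2\pi\Omega$ in $(\Delta,b)$ therefore has equal diagonal entries $A=\Delta\partial_\Delta L=\langle\rho'\rangle$, and off-diagonal entry $B=\Delta\partial_bL$.

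**Lemma 1.** *An FF solution with $\Delta>b$ has $A<B$, so it is unstable to uniform changes of $\Delta$ and $Q$. An FF solution with $\Delta\le b$ satisfies*

$$h+\Delta>b,\qquad h>\Delta,\qquad 1<\lambda_0\equiv g(h+b)/b<2.\tag{5}$$

*Proof.* Let $c=\cos\varphi$ and suppose $\Delta>b$. Then $\varepsilon>-\Delta$. By Eq. (4), $\rho'$ must change sign, so $\varepsilon>\Delta$ precisely for $|\varphi|<\alpha$, with some $0<\alpha<\pi$. Hence

$$A-B=1-\frac1\pi\int_0^\alpha\frac{1+c+s}{\sqrt{s(2+s)}}\,d\varphi,\qquad s=\frac b\Delta(c-\cos\alpha).$$

The $s$-derivative of the integrand has the sign of $-(1+c+cs)$. This is negative, because $s<1+c$ when $b\le\Delta$. So at fixed $\alpha$, $A-B$ increases strictly with $b/\Delta$. It vanishes at $b=\Delta$ by the symmetry of $L$, and therefore $A<B$.

Now suppose $\Delta\le b$. We show that each violation of Eq. (5) makes Eq. (4) nonzero.

(i) If $h+\Delta\le b$, averaging Eq. (3) over $\varphi$ first gives $L=\ln b$, for this and every smaller $\Delta$. Then $\partial_b\Omega>0$.

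(ii) If $b-\Delta<h\le\Delta$, then $\mathrm{Re}\,g$ vanishes for $c<0$ and is at most $b\sqrt{c^2+2c}$ for $c>0$. The Cauchy–Schwarz inequality gives $\langle c\,\mathrm{Re}\,g\rangle\le(b/\pi)\sqrt{2/3+\pi/2}<b/2$. Again $\partial_b\Omega>0$.

(iii) We now know $h>\Delta$, which implies $\lambda_0>1$. If $\lambda_0\ge2$, the concave function $g(h+bc)-2bc$ is positive on $0\le c<1$. This says that $\rho(h+bc)<h-bc$. It follows that $\rho(h+bc)<\rho(h-bc)$ for $0<c<1$, whether $h-bc$ is below or above $\Delta$. Then $\partial_b\Omega<0$. ∎

### B. Near the upper critical field

Let $k_\sigma=\sqrt{\mu_\sigma}$ and $Q_0=k_\uparrow-k_\downarrow$. The FF phase leaves the normal state at $(\Delta,Q)=(0,Q_0)$ [3]. We use one exact result of Sheehy (Eq. (32) of the arXiv version of Ref. [3]): while both pockets are present, the gap equation reduces to $2E_b=Q^2$.

**Lemma 2.** *Fix $\mu>h>0$ and let $d=\Delta+|Q-Q_0|$. There is $c_0>0$ such that, for small $d$, the gap equation implies $\ln(2E_b/Q_0^2)\ge c_0d$.*

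*Proof.* The second pocket exists for $h<h_*=\max_{\mathbf k}(Qk_x-E)$, and $h_*\to h$ as $d\to0$. Above $h_*$, the binding energy that solves the gap equation satisfies

$$\partial_h\ln E_b=8\pi\sum_{\mathbf k}\frac{\delta(E-\varepsilon)}{2E}.$$

At $d=0$ this line integral diverges at the point where the two shifted Fermi circles touch. By Fatou's lemma it exceeds any fixed $C$ in a neighborhood of $d=0$. Hence $\ln(2E_b/Q^2)\ge C(h-h_*)_+$.

Next use $E\ge\beta\xi+\gamma\Delta$, with $\beta=Q/2\sqrt{\tilde\mu}$ and $\gamma=\sqrt{1-\beta^2}$. This gives $h_*\le Q\sqrt{\tilde\mu}-\gamma\Delta$. At $Q_0$, the function $Q\sqrt{\tilde\mu}$ equals $h$ and has slope $a=k_\uparrow k_\downarrow/\sqrt{\tilde\mu}>0$. Therefore

$$\ln(2E_b/Q_0^2)\ge 2(Q-Q_0)/Q_0+C\,[\gamma\Delta-a(Q-Q_0)]_+-O(d^2).$$

For $Ca>2/Q_0$, the first two terms together are bounded below by a positive multiple of $d$. ∎

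## IV. Pair fluctuations in the random phase approximation

In the zero-range limit, the normal-density channels drop out of the determinant of the $4\times4$ RPA [13]. Consider the perturbation

$$\delta\Delta=e^{iQx}\big(a_1e^{-iqx-izt}+a_2^*e^{iqx+iz^*t}\big),$$

whose two components carry pair momenta $Q-q$ and $Q+q$. The linearized equation of motion is $M(q,z)\mathbf a=0$, with

$$M_{ij}(q,z)=-\frac{\delta_{ij}}U-\sum_{\mathbf k}\sum_{p,p'=\pm}m_im_j\,\frac{f(E^{p'}_{\mathbf k'})-f(E^{p}_{\mathbf k})}{\omega_{\mathbf k}-z}.\tag{6}$$

Here $\mathbf k'=\mathbf k+q\hat x$, $\omega_{\mathbf k}=E^p_{\mathbf k}-E^{p'}_{\mathbf k'}$, $\mathbf m=(u^p_{\mathbf k}v^{p'}_{\mathbf k'},\,v^p_{\mathbf k}u^{p'}_{\mathbf k'})$, and $f$ is the Fermi step. Primes refer to $\mathbf k'$.

The second variation of $\Omega$ is $\mathbf a^\dagger M(q,0)\mathbf a$. So $M_{11}(q,0)<0$ proves that the state is a saddle point. A zero of $\det M$ with $\mathrm{Im}\,z>0$ is a growing mode.

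## V. Results

### A. Exact kernel at weak coupling

**Theorem 1.** *In the weak-coupling theory, no FF solution is a local minimum of $\Omega$. If $\Delta>b$, Lemma 1 applies. If $\Delta\le b$, then for every $\lambda=q/Q\ge\lambda_0$,*

$$4\pi M_{11}(q,0)=\ln(\lambda-1)-D,\qquad D=\Big\langle\int_b^{\max(b,\,h-\Delta\cos\psi)}\frac{R(\Delta\cos\psi,-u)\,du}{\sqrt{u^2-b^2}}\Big\rangle_\psi>0,\tag{7}$$

*where*

$$R(\epsilon,x)=\frac{\lambda^2x^2+\lambda x\epsilon+\Delta^2/2}{\lambda^2x^2+\Delta^2-\epsilon^2}.$$

*In particular $M_{11}<0$ on the whole band $\lambda_0Q\le q\le2Q$.*

The lower end of this band is the width of $\mathcal P$ along the $k_x$ axis. The upper end adds pairs of momentum $-\mathbf Q$, which is the first step toward the LO state.

*Proof.* Write Eq. (6) as a frequency integral and eliminate $U$ by the gap equation. With $\epsilon=\varepsilon+i\omega$,

$$M_{11}=\sum_{\mathbf k}\int\frac{d\omega}{2\pi}\left[\frac{(\epsilon+\xi)(\epsilon-\xi')}{(E^2-\epsilon^2)(E'^2-\epsilon^2)}+\frac1{E^2-\epsilon^2}\right].$$

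At weak coupling $\xi-\xi'=2\lambda x$, where $x=b\cos\varphi$. The $\xi$ integral is elementary and gives

$$4\pi M_{11}=\mathrm{Re}\int_h^{h+i\infty}dh'\,\Big\langle\frac{R(h'+x,x)}{g(h'+x)}\Big\rangle_\varphi .$$

The integrand is analytic for $\mathrm{Im}\,h'>0$ and is $O(h'^{-2})$. We may therefore rotate the path to run just above the real axis, from $h$ to $N\to\infty$.

The angular average equals $\oint (R/g)\,dx/(2\pi i\sqrt{x^2-b^2})$, taken around $[-b,b]$. We expand this contour to infinity. It picks up the cut of $g$ and the two poles of $R$.

*The cut.* It contributes $\langle R(\Delta\cos\psi,-u)/\sqrt{u^2-b^2}\rangle_\psi$, with $u=h'-\Delta\cos\psi$. Since $h>\Delta$ we have $u>0$, and only $u>b$ has a real part. Direct averaging gives

$$\langle R(\Delta\cos\psi,-u)\rangle_\psi=F(u)\equiv\frac{2\lambda^2u^2+\Delta^2}{2\lambda u\sqrt{\lambda^2u^2+\Delta^2}} .$$

The cut therefore yields $\int_b^N F\,du/\sqrt{u^2-b^2}-D+o(1)$.

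*The poles.* They solve $h'+x=\sqrt{\lambda^2x^2+\Delta^2}$. For $h'>\Delta$ the roots satisfy $x_-<0<x_+$, and both move outward as $h'$ grows. The condition $\lambda\ge\lambda_0$ says that both start in $[-b,b]$, where their residues are imaginary. Changing variable from $h'$ to $u=|x_\pm|$, their real contributions are

$$-\int_b^{|x_\pm(N)|}\frac{F(u)\pm1}{2}\,\frac{du}{\sqrt{u^2-b^2}} .$$

Now $F-1=O(u^{-4})$ and $x_+(N)\sim N/(\lambda-1)$. The three terms add up to $\ln(\lambda-1)-D$.

Finally, $R(\Delta\cos\psi,-u)>0$ for $u\ge b\ge\Delta$. By Eq. (5), the integration range in $D$ is not empty and $\lambda_0<2$. ∎

### B. Arbitrary binding energy

The ends of the pocket on the axis are $k_x=-k_1-Q/2$ and $k_x=-k_2+Q/2$. The dressed Fermi momenta $k_1>k_2>0$ solve

$$k_1^2=\mu_\uparrow-\eta_1,\qquad k_2^2=\mu_\downarrow+\eta_2,\qquad \eta_n=\Delta^2/t_n,$$

$$t_1=(k_1+Q)^2-\mu_\downarrow,\qquad t_2=\mu_\uparrow-(k_2-Q)^2 .$$

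Put $Q'=k_1-k_2$ and $\kappa=Q/Q'$. The width of the pocket is $q_0=Q+Q'$. For a free parameter $w\ge\Delta$, define

$$\zeta_n=\frac{t_n-\eta_n}2,\qquad y_n=\frac{t_n}{1+\kappa}-\eta_n,\qquad r_n^2=(\zeta_n+w)(\zeta_n+w-2Qk_n),$$

together with $c_1=2k_1/(2k_1-Q)$ and $c_2=1$.

**Theorem 2.** *If $Q<k_1$, $t_n>2\Delta$, $y_n>0$ and $r_n^2>0$ for $n=1,2$, then*

$$8\pi M_{11}(q_0,0)\le-\ln\frac{2E_b}{Q'^2}+\Lambda,\tag{8}$$

$$\Lambda=\frac{q_0\eta_2}{(k_1+k_2)t_2}+\sum_{n=1,2}\left[\frac{\kappa c_n(\Delta^2+w^2)}{4\zeta_nr_n}+\frac{\pi\sqrt{1+\kappa}\,[\Delta^2+\kappa(\Delta^2+w^2)]}{8\zeta_n^{3/2}\sqrt{k_1^2-k_2^2}}+(3+2\kappa)\frac{\eta_n}{y_n}\right].$$

The proof is in Appendix A. We give two applications.

**Upper critical field.** Fix any $\mu>h>0$ and let $d\to0$ as in Lemma 2. Then $\kappa\to1$, $t_1\to4Q_0k_\uparrow$, $t_2\to4Q_0k_\downarrow$, and $\zeta_n-2Qk_n=O(d)$.

Choose $w$ to be a large fixed multiple of $d$. All hypotheses then hold, $r_n$ is of order $\sqrt d$, and $\Lambda=O(d^{3/2})$. Since $Q'<Q_0$, Lemma 2 gives

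$$8\pi M_{11}(q_0,0)\le-c_0d+O(d^{3/2})<0 .$$

The FF state is thus unstable next to its upper critical field at every coupling.

**The states of Ref. [7].** At $E_b=0.2\varepsilon_F$, that work quotes $h$, $Q$ and $\Delta$ at the BCS–FF transition, where the gap is largest. For the state whose spectra it displays, it quotes $h=0.47\varepsilon_F$ and $Q=0.543k_F$.

These values were obtained with $T=0.01\varepsilon_F$ standing in for $T=0$, and we take them at face value. The chemical potential is not quoted in the text, so we use its normal-state value $\mu=\varepsilon_F$. Substitution with $w=0.1747$ gives, in Fermi units:

| $h$ | $Q$ | $\Delta$ | $k_1$ | $k_2$ | $\ln(2E_b/Q'^2)$ | $\Lambda$ |
|---|---|---|---|---|---|---|
| 0.444 | 0.5135 | 0.1747 | 1.196 | 0.760 | 0.744 | 0.582 |
| 0.47 | 0.543 | 0.1747 | 1.207 | 0.743 | 0.615 | 0.533 |
| 0.47 | 0.543 | 0.14 | 1.209 | 0.737 | 0.586 | 0.371 |

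The first row shows that the transition state is unstable at $q_0\simeq0.95k_F$. Taking $\mu=0.98\varepsilon_F$ instead changes its last two entries to $0.72$ and $0.58$.

For the displayed state, Ref. [7] gives $\Delta<0.1747$, since the gap decreases with $h$. On this interval both the logarithm and $\Lambda$ increase with $\Delta$ at fixed $w$, and the logarithm starts at $0.533$. The last two rows therefore give $M_{11}<0$ on both $(0,0.14]$ and $[0.14,0.1747]$, whatever the exact gap is.

### C. The growing mode

The FF state is not invariant under time reversal. A negative static eigenvalue could therefore describe an undamped mode of negative energy, with no growth. The quasiparticle continuum excludes this.

Assume that $\mathcal P$ cuts the part $k_x\le q_0-\sqrt{\tilde\mu}$ of the axis in a single segment, of length $q_0$ and containing $-\sqrt{\tilde\mu}$. Assume also that

$$\tilde\mu>q_0^2/4,\qquad h>\Delta+Qq_0/2,\qquad q_0\big(2\sqrt{\tilde\mu}-Q'\big)>2h+\Delta.\tag{9}$$

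These conditions hold in the following cases.

- **Every weak-coupling solution with $\Delta\le b$.** They reduce to $h>\Delta$ and $2\lambda_0b>2h+\Delta$. The first is in Eq. (5), and the second follows from $\lambda_0^2b^2\ge h^2+2h\Delta$.
- **Near the upper critical field**, when $k_\uparrow<3k_\downarrow$. This corresponds to $E_b<0.4\varepsilon_F$.
- **Both states of Ref. [7]** considered above, by substitution.

In the last two cases the segment condition holds because the other two roots of $E^2=\varepsilon^2$ on the axis lie near $k_x=(k_1+k_2)/2$.

**Theorem 3.** *Under these conditions, the number of zeros of $\det M(q_0,z)$ in $\mathrm{Im}\,z>0$ equals the number of negative eigenvalues of $M_0=M(q_0,0)$.*

The mechanism is that of dissipation-induced instability [14], and the counting is in the spirit of Krein and Langer [15]. We give a direct proof.

*Proof.* Equation (6) can be written as

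$$M=M_0-z\int\frac{d\varrho(\omega)}{\omega-z}.$$

The matrix measure $\varrho$ is positive: each allowed transition contributes $\mathbf m\mathbf m^T/|\omega_{\mathbf k}|$ at $\omega=\omega_{\mathbf k}$. It is locally finite and has no atom at $0$. For a unit vector $\mathbf a$, let $\varrho_a=\mathbf a^\dagger\varrho\,\mathbf a$. Its total mass diverges logarithmically, uniformly in $\mathbf a$. Appendix B proves that

$$\int\frac{d\varrho_a(\omega)}{(\omega-\omega_0)^2}=\infty\quad\text{for every real }\omega_0\text{ and every }\mathbf a.\tag{10}$$

Consider the family

$$M_\theta=M_0-z\Big[(1-\theta)\int\frac{d\varrho}{\omega-z}+i\theta\Big],\qquad0\le\theta\le1 .$$

If $M_\theta\mathbf a=0$ with $\mathrm{Im}\,z>0$, the imaginary part of $\mathbf a^\dagger M_\theta\mathbf a/z$ gives

$$I\equiv-\mathbf a^\dagger M_0\mathbf a=|z|^2J,\qquad J=(1-\theta)\int\frac{d\varrho_a}{|\omega-z|^2}+\frac\theta{\mathrm{Im}\,z}.\tag{11}$$

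So zeros exist only if $M_0$ has a negative eigenvalue, and $I\le\|M_0\|$. We show that they stay in a compact subset of the open half-plane, uniformly in $\theta$.

As $|z|\to\infty$, the infinite mass of $\varrho_a$ forces $|z|^2J\to\infty$, contradicting Eq. (11). As $z$ approaches a real point, Eq. (10) and Fatou's lemma force $J\to\infty$. This excludes every real point except $0$.

Near $0$, let $\ell$ be the smallest modulus of a negative eigenvalue of $M_0$, so that $\ell I\le\|M_0\mathbf a\|^2$. Choose $\delta$ with $\mathrm{tr}\,\varrho([-\delta,\delta])<\ell/4$. Split the integral in $M_\theta\mathbf a=0$ at $|\omega|=\delta$ and apply the Cauchy–Schwarz inequality to the inner part:

$$\|M_0\mathbf a\|\le\tfrac12\sqrt{\ell I}+O(|z|).$$

Then $I=O(|z|^2)$ and $J$ is bounded, again a contradiction.

By the argument principle, the number of zeros is independent of $\theta$. At $\theta=1$ we have $M_1=M_0-iz$, which has one zero in the upper half-plane for each negative eigenvalue. ∎

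## VI. Discussion

The growing mode belongs to the same determinant that gives the phonon and the roton-like mode. It is missed by solving for the zeros of the real part at real frequency, as in Ref. [7]. Where Theorem 3 applies, those spectra describe a prepared plane-wave state only for times shorter than the inverse growth rate.

The mechanism is simple. The FF state gaps the Fermi surfaces on one side and leaves them nearly intact on the other. There, a shift by $q_0$ makes the inner and outer edges of the pocket touch. Pairs of momentum $-Q'\hat{x}$ then gain the energy $\ln(2E_b/Q'^2)$ in Eq. (8), and the existing condensate screens too little of it. This explains analytically the preference for the opposite direction seen numerically in Refs. [11,12], whose $GG$ susceptibility corresponds to our element $M_{11}$.

Our results have limits. They concern the isotropic, equal-mass gas at $T=0$, within mean-field theory and the RPA. At weak coupling they cover every solution. At finite coupling we have not proved that $\Lambda<\ln(2E_b/Q'^2)$ throughout the FF phase, only next to the critical field and for the parameter sets above. We have not determined the growth rate or the final state.

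## VII. Summary

We proved that every zero-temperature FF solution of the 2D weak-coupling theory is a saddle point. Each one that passes the usual test against uniform changes of $\Delta$ and $Q$ has an exponentially growing RPA mode. An explicit bound extends the static instability to the upper critical field at all couplings, and the growing mode to that field for $E_b<0.4\varepsilon_F$. With the published mean-field parameters as input, both conclusions hold for the states whose anisotropic excitations were computed in Ref. [7].

## Appendix A: Proof of Theorem 2

At $z=0$, every term of the sum in $M_{11}$ is nonnegative, so we may discard terms. Let $K_1=|\mathbf k+\mathbf Q/2|$ and $K_2=|\mathbf k'-\mathbf Q/2|$. We keep two regions:

- $n=1$: pair addition with $K_1\ge k_1$. We set $\varsigma=+1$ and call $\mathbf k$ the near momentum.
- $n=2$: pair removal with $K_2\le k_2$. We set $\varsigma=-1$ and call $\mathbf k'$ the near momentum.

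Bars refer to the other, far, momentum, and $\bar n=3-n$. Let $\varphi$ be the angle from $-\hat x$ of the vector whose length is $K_n$. Define

$$y=\varsigma(K_n^2-k_n^2),\qquad Y=k_n-K_n\cos\varphi,\qquad \bar y=\varsigma(K_{\bar n}^2-k_{\bar n}^2)=y+2Q'Y,\qquad e=y+\bar y .$$

Both $y$ and $\bar y$ are nonnegative. Each of $y$, $\bar y$ and $e/2$ is, up to sign and a constant, the squared distance from a fixed center. The measure $8\pi\sum_{\mathbf k}$ therefore equals $2\,dy$, $2\,d\bar y$ or $de$, times an angular average.

Put $\zeta=\varsigma\xi$, $\eta=E-\zeta$ and $v=\eta/2E$, and likewise with bars. The function $\eta(\zeta)$ is convex with slope $-2v$. It satisfies $\zeta\eta=(\Delta^2-\eta^2)/2$ and $\eta(\zeta_n)=\eta_n$. Substitution gives

$$\zeta=\zeta_n+y-QY,\qquad E-\varepsilon=y+\eta-\eta_n,$$

$$\bar\varepsilon+\bar\zeta=\bar y+\eta_{\bar n},\qquad \bar\varepsilon-\bar\zeta=t_{\bar n}-\bar y-2QY.\tag{A1}$$

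**1. Occupations.** The upper near level is empty. This is clear from Eq. (A1) if $\zeta\le\zeta_n$. Otherwise, $Y\ge-y/2k_1$ gives $\zeta-\zeta_n\le3y/2$, and $t_n>2\Delta$ gives $2v\le2/5$ on $[\zeta_n,\zeta]$. Hence $\eta_n-\eta\le y$.

The lower far level is filled, since $\bar\varepsilon+\bar\zeta>0$. Using $2QY\le\kappa\bar y$,

$$\bar\varepsilon^2-\bar E^2\ge(1+\kappa)\,\bar y\,(y_{\bar n}-\bar y).$$

So the far momentum can lie outside $\mathcal P$ only if $\bar y\ge y_{\bar n}$, apart from the single point $\bar y=0$.

**2. The retained terms.** Sum over the filled far levels. If the far momentum is outside $\mathcal P$, the result is

$$C=\frac{(1-v)(1-\bar v)}{e+\eta-\eta_n+\eta_{\bar n}+\bar\eta}.$$

If it is inside, the result is

$$C=\frac{1-v}{e+\eta-\eta_n+\delta},\qquad \delta=\eta_{\bar n}-\frac{\Delta^2}{t_{\bar n}+\eta-\eta_n-2q_0Y},$$

where both denominators are positive. In either case

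$$C\ge\frac1e-\mathcal N-\mathcal F,\qquad \mathcal N=\frac ve+\frac{(\eta-\eta_n)_+}{e^2}.$$

Here $\mathcal F=\bar v/e+(\eta_{\bar n}+\bar\eta)/e^2$ outside $\mathcal P$, and $\mathcal F=\delta_+/e^2$ inside.

**3. The main term.** At fixed $y$,

$$\langle1/e\rangle=\tfrac12\big[y^2+(k_1^2-k_2^2)y\big]^{-1/2}.\tag{A2}$$

With a cutoff $N$ on $k^2$, the two regions give $\ln[4N/(k_1^2-k_2^2)]$ and $\ln[(k_1+k_2)/Q']$. Since $-8\pi/U=\ln(2N/E_b)$, this produces the logarithm in Eq. (8).

**4. The term $\mathcal F$.** Outside $\mathcal P$ we have $\bar E+\bar\zeta\ge\bar y+\eta_{\bar n}$. Hence $\bar\eta\le\Delta^2/(\bar y+\eta_{\bar n})$ and $\bar v\le\Delta^2/(\bar y+\eta_{\bar n})^2$. Using $e\ge\bar y\ge y_{\bar n}$, this part contributes at most

$$2\Delta^2\!\int_{y_{\bar n}}^\infty\frac{(2\bar y+\eta_{\bar n})\,d\bar y}{\bar y^2(\bar y+\eta_{\bar n})^2}+\eta_{\bar n}\!\int_{y_{\bar n}}^\infty\frac{de}{e^2}=(3+2\kappa)\frac{\eta_{\bar n}}{y_{\bar n}} .$$

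Inside $\mathcal P$ with $Y\ge0$, we have $\eta-\eta_n\le2QY$, so $\delta\le0$.

The case $Y<0$ occurs only for $n=1$. There $\eta<\eta_1$, so $\delta\le2q_0\eta_2|Y|/t_2$. Also $e=2[(\bar k+|Y|)^2+k_y^2-\bar k^2]$, with $\bar k=(k_1+k_2)/2$. Integration over $k_y$ and $Y$ gives $8\pi\sum_{Y<0}|Y|/e^2=1/(4\bar k)$. This yields the first term of $\Lambda$.

**5. The term $\mathcal N$.** Let $S=\zeta+\kappa e/2=\zeta_n+(1+\kappa)y$. Because $\zeta\eta$ increases with $\zeta$, and $S\ge\max(\zeta,\zeta_n)$,

$$(\eta-\eta_n)_+\le\eta-\eta(S)\le\kappa e\eta/2S .$$

Apply the identity $1/e=\kappa/2S+\zeta/Se$ twice, using $\zeta v\le\eta/2$ and $\zeta\eta\le\Delta^2/2$. The result is

$$\mathcal N\le\frac{\kappa v}{2S}+\frac{\kappa(1+\kappa)\eta}{4S^2}+\frac{(1+\kappa)\Delta^2}{4S^2e}.\tag{A3}$$

We also have $\eta(\zeta+w)\le(\Delta^2+w^2)/2$. The angular average of $1/(\zeta+w)$ is elementary, and gives

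$$\langle\eta\rangle\le\frac{\Delta^2+w^2}{2\sqrt{r_n^2+2(h+w-\eta_n)y+y^2}},\qquad 2(h+w-\eta_n)\ge k_1^2-k_2^2.\tag{A4}$$

Use Eqs. (A2) and (A4) together with

$$\int_0^\infty\frac{dy}{S^2\sqrt y}=\frac{\pi}{2\zeta_n^{3/2}\sqrt{1+\kappa}} .$$

The last two terms of Eq. (A3) then give the second term in the bracket of $\Lambda$.

For the first term, note that

$$-\partial_y\langle\eta\rangle=\big\langle2v\,(1+\varsigma Q\cos\varphi/2K_n)\big\rangle\ge2\langle v\rangle/c_n .$$

For $n=1$ this follows from $K_1\ge k_1$. For $n=2$ it follows from $\langle v\cos\varphi\rangle\le0$, since $v$ decreases with $\cos\varphi$. Thus $8\pi\sum v\le c_n\langle\eta\rangle_{y=0}$. With $S\ge\zeta_n$ and Eq. (A4), this gives the first term in the bracket. ∎

## Appendix B: Proof of Eq. (10)

Write $q=q_0$, $X=-k_x-q/2$ and $t=\pm E+\xi$, the sign being that of the level. The ratio of the components of $\mathbf m$ is $r=t/t'$. For a transition of energy $\omega$,

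$$t-t'=\omega+Qq+2qX,\qquad \Delta^2\frac{(r-1)^2}r=4q^2X^2-(\omega+Qq)^2.\tag{B1}$$

The condition $\mathbf a\cdot\mathbf m=0$ fixes $r$. At given $\omega$, it therefore holds at only finitely many $\mathbf k$, unless $r=1$. That exception requires $X=0$ and two levels of the same band.

**Case $\omega_0\ne0$.** On the line $X=0$ we have $E=E'$, and $E$ takes every value above $\Delta$. The allowed interband transitions there have energies $2E-Qq$ and $-2E-Qq$. By Eq. (9) they cover all $|\omega|>2h$.

On the axis, move one of $\mathbf k,\mathbf k'$ from the touching point into $\mathcal P$ until it reaches $-\sqrt{\tilde\mu}$. The other stays outside, and $X>0$. These intraband transitions have either sign of $\omega$, and $|\omega|$ runs from $0$ to at least $q(2\sqrt{\tilde\mu}-Q')-\Delta$. By Eq. (9) this exceeds $2h$.

So $\omega_{\mathbf k}$ crosses $\omega_0$ along an allowed path, and also along all nearby parallel paths. By Eq. (B1), one of these crossings $\mathbf k_0$ has $\mathbf a\cdot\mathbf m\ne0$. Since $|\omega_{\mathbf k}-\omega_0|=O(|\mathbf k-\mathbf k_0|)$, and $\int d^2k/|\mathbf k-\mathbf k_0|^2$ diverges, Eq. (10) follows.

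**Case $\omega_0=0$.** Let $\mathbf k$ follow the smooth outer edge $\xi=g(\varepsilon)$ of $\mathcal P$, from the touching point to $X=0$. Put $G=E^+_{\mathbf k'}$, which vanishes at the start.

Along the way $\xi'$ changes sign. At that point $G=\Delta-\varepsilon'<0$ by Eq. (9). At $X=0$ we have $G=Qq\ge0$. So $G$ has a second zero, at a smaller $X\ge0$. By Eq. (B1) the two zeros have different $r$, and $\mathbf a\cdot\mathbf m\neq0$ at one of them.

Near that zero, a strip of width proportional to $|G|$ beside the edge consists of allowed transitions with $|\omega_{\mathbf k}|=O(|G|)$. Its contribution to Eq. (10) is at least a constant times $\int dl/G^2$, where $l$ is arc length. This integral diverges. ∎

The same argument applies to the weak-coupling kernel, with $Qq=0$ and $qX=\lambda b\cos\varphi$.
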